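\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The critical exponent for quasi-extremals]{The critical exponent for quasi-extremals of convolution with surface measure on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be convolution with surface measure on the unit sphere in $\R^d$. Stovall showed that an $\eps$-quasi-extremal pair of sets for $T$ has a fraction $\gtrsim\eps^{(d+1)/(d-1)}$ of its incidences inside a pair from an explicit family, whose measures exceed those of the given sets by a factor of at most $C\eps^{-A}$. The exponent $A$ was not specified. We prove that for $d\ge40$ the infimum of the possible exponents is exactly $(d+1)(d-3)$. The lower bound holds for all $d\ge6$, and we give an explicit upper bound for all $d\ge4$.
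\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be surface measure on the unit sphere $S^{d-1}\subset\R^d$, and let
\[
Tf(x)=\int_{S^{d-1}}f(x-\omega)\,d\sigma(\omega),\qquad \T(E,F)=\int_FT\chi_E .
\]
The operator $T$ is bounded from $L^{(d+1)/d}$ to $L^{d+1}$ \cite{Littman}, so that
\begin{equation}\label{rwt}
\T(E,F)\lesssim(|E||F|)^{d/(d+1)}.
\end{equation}
Two Borel sets of finite positive measure form an \emph{$\eps$-quasi-extremal pair} if
\[
\T(E,F)\ge\eps(|E||F|)^{d/(d+1)}.
\]
Stovall \cite{Stovall}, following the work of Christ \cite{QEx} on the paraboloid, described these pairs up to an unspecified power of $\eps$. Our goal is to find that power.

\subsection*{Notation}
Throughout, $n=d-1$. The symbols $\lesssim,\gtrsim,\sim$ have their usual meanings, and $B(r)$ is the ball of radius $r$ about $0$. The closed convex hull of $Z\cup(-Z)$ is $\co Z$. We put $\wh Z=\co(Z-Z)$ and $[w]=\co\{w\}$. Orthogonal projection onto $w^\perp$ is $\Pi_w$, or just $\Pi$.

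Convex bodies are always balanced. We write $P\sim Q$ if each lies in a bounded dilate of the other, $P^\circ$ for the polar body, and
\[
\langle P,Q\rangle=\sup\{|u\cdot v|:u\in P,\ v\in Q\}.
\]
By John's theorem each body is comparable to an ellipsoid, and $|P||P^\circ|\sim1$.

\section{Statement of Results}

We first recall the examples from \cite{Stovall}. Suppose that
\begin{equation}\label{radii}
0<\rho\le r_1\le\dots\le r_n\le1,\qquad r_1\ge\rho^{1/2}r_n,
\end{equation}
and define
\begin{align*}
E(\bfr;\rho)&=\{x:\ |x_i|<r_i\ (i\le n),\ \dist(x+e_d,S^{d-1})<\rho,\ x_d>-1\},\\
F(\bfr;\rho)&=\{y:\ |y_i|<\rho/r_i\ (i\le n),\ \dist(y,S^{d-1})<\rho,\ y_d<0\}.
\end{align*}
The images of these pairs under isometries of $\R^d$ are the \emph{basic} quasi-extremal pairs. Their measures are $\sim\rho\prod r_i$ and $\sim\rho\prod(\rho/r_i)$. Interchanging the two sets of a basic pair gives another basic pair.

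Call $A$ \emph{admissible} if there is a constant $C=C(d,A)$ such that, for every $\eps$-quasi-extremal pair $(E,F)$, some basic pair $(\tilde E,\tilde F)$ satisfies
\begin{gather}
\T(E\cap\tilde E,F\cap\tilde F)\ge C^{-1}\eps^{(d+1)/(d-1)}\T(E,F),\label{capture}\\
|\tilde E|\le C\eps^{-A}|E|,\qquad|\tilde F|\le C\eps^{-A}|F|.\label{size}
\end{gather}
The main theorem of \cite{Stovall} says that some $A$ is admissible. The power in \eqref{capture} cannot be lowered, as one sees by taking many distant translates of one basic pair. Let $A_d$ be the infimum of the admissible exponents.

\begin{thm}\label{main}
If $d\ge40$, every $A>(d+1)(d-3)$ is admissible. If $d\ge4$, every $A>d^2(d+1)/(d-1)$ is admissible.
\end{thm}

\begin{thm}\label{lower}
If $d\ge6$, no $A<(d+1)(d-3)$ is admissible.
\end{thm}

\begin{cor}
For $d\ge40$, $A_d=(d+1)(d-3)$.
\end{cor}

We do not prove that $A_d$ itself is admissible, and we do not determine $A_d$ for $d<40$. There is no reason to think that $40$ is the true threshold for the formula.

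\section{Some context}

The problem of finding optimal exponents in theorems of this kind was raised by Christ \cite[\S1]{QEx}. To our knowledge, no value of $A$ in \eqref{size}, optimal or not, has been recorded.

The lower bound comes from two spheres of radius $2^{-1/2}$ in complementary orthogonal subspaces. Each point of one is at distance $1$ from each point of the other. This is the construction of Lenz from the unit distance problem (see \cite{Erdos}). Christ \cite[\S2]{QEx} observed that the sphere admits such completely incident manifolds with dimensions summing to $d-2$, but not to $d-1$ if both dimensions are positive. Thus their $\tau$-neighborhoods fall short of quasi-extremality only by the factor $\tau^{1/(d+1)}$. On the other hand, the last condition in \eqref{radii} prevents a basic pair from fitting them closely. The worst case turns out to be $S^2\times S^{d-4}$.

For the upper bound we borrow several ideas. The inflation and slicing bounds, and the approximation of fibers by convex sets, come from \cite{QEx} and were adapted to the sphere in \cite{Stovall}. Lemma \ref{curv} is a quantitative counterpart of Stovall's proof that \eqref{radii} is necessary. The last subdivision in Proposition \ref{cut} is modeled on \cite[\S9]{Stovall}. Lemma \ref{broad} is a reduction of the ``two ends'' type introduced by Wolff, and Lemma \ref{thick} is a standard splitting into high and low frequencies; compare \cite{GSW}. Proposition \ref{rect} is related in spirit to results on complete bipartite subgraphs of incidence graphs \cite{AS,MST}.

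The proof is a dichotomy. If the inflation bound is far from sharp, then the necessary incidences lie in a basic pair with $\rho$ so small that \eqref{size} is automatic. If it is nearly sharp, we find large subsets $X\subset E$ and $Y\subset F$ between which \emph{all} distances are very nearly $1$. For such pairs the problem is one of convex geometry, which we solve first.

\section{Basic quasi-extremal pairs of sets}

\subsection{Preliminaries}
Let $\Phi(x,y)=\frac12(|x-y|^2-1)$. With $w=x-y$,
\begin{gather}
\begin{aligned}
\Phi(x+u,y)-\Phi(x,y)&=u\cdot w+\tfrac12|u|^2,\\
\Phi(x,y+v)-\Phi(x,y)&=-v\cdot w+\tfrac12|v|^2,
\end{aligned}\label{id1}\\
\Phi(x+u,y+v)=\Phi(x+u,y)+\Phi(x,y+v)-\Phi(x,y)-u\cdot v.\label{id2}
\end{gather}
Let $D_h=(2h)^{-1}\chi_{[-h,h]}$ for $h>0$, let $D_0$ be the Dirac mass, and put
\[
d\sigma^h_y(x)=D_h(\Phi(x,y))\,dx .
\]
Then $\sigma_y:=\sigma_y^0$ is surface measure on the unit sphere about $y$.

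Let $f_0,\dots,f_j$, $j\le n$, be polynomials of degree at most two. Let $\M$ be an invertible matrix, and let each $\phi_i$ be a nonnegative function or a Dirac mass. Then
\begin{equation}\label{coarea}
\int_{z+\M B(1)}\Big|\bigwedge_i\M^t\nabla f_i\Big|\prod_i\phi_i(f_i)\,dx\lesssim|\det\M|\prod_i\int\phi_i .
\end{equation}
Indeed, we may take $\M$ to be the identity. We then use the coarea formula, and the fact that the regular part of a fiber of $(f_0,\dots,f_j)$ has bounded volume in a unit ball (by Bezout's theorem and Crofton's formula). To evaluate wedge products we use the ``base times height'' formula
\begin{equation}\label{gram}
\Big|\bigwedge_{i=0}^j\M^tz_i\Big|=\prod_{i=0}^j\sup\{|z\cdot z_i|:\ z\in\M B(1),\ z\perp z_0,\dots,z_{i-1}\}.
\end{equation}

\begin{lem}\label{shell}
If $h\ge0$ and $Z\subset\{|\Phi(\cdot,y)|\le h\}$ has diameter $a$, then $(a^2+h)\sigma_y^h(Z)\lesssim|\wh Z|$.
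\end{lem}

\begin{proof}
This is clear if $h\gtrsim a^2$ or if $Z$ lies in a hyperplane. Otherwise let $\wh Z\sim\M B(1)$. For each $x\in Z$ there is $x'\in Z$ with $|x'-x|\ge a/3$, and then $|(x'-x)\cdot(x-y)|\gtrsim a^2$ by \eqref{id1}. So $|\M^t(x-y)|\gtrsim a^2$ on $Z$, and we apply \eqref{coarea} with $j=0$.
\end{proof}

A pair $(X,Y)$ is \emph{small} if $\T(X,Y)>0$ and both diameters are at most $1/100$. In that case, integration along lines parallel to $w$ shows that
\begin{equation}\label{proj}
\sigma_y^h(Z)\lesssim|\Pi_wZ|\qquad(Z\subset X,\ y\in Y,\ w\in X-Y).
\end{equation}
We define
\begin{gather*}
\Phi(X,Y)=\sup_{X\times Y}|\Phi|,\qquad\Delta(X,Y)=(\diam X\cdot\diam Y)^2,\\
\rho(X,Y)=\Phi(X,Y)+\Delta(X,Y).
\end{gather*}
By \eqref{id2}, $\langle\wh X,\wh Y\rangle\le4\Phi(X,Y)$.

\subsection{Enclosing a pair}

\begin{lem}\label{enclose}
Let $(X,Y)$ be small, with $\diam X\lesssim a\le1$, $\diam Y\lesssim b\le1$ and $\Phi(X,Y)\lesssim\rho:=a^2b^2$. Fix $x_0\in X$, $y_0\in Y$, and put $w=x_0-y_0$,
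\[
U(a,b)=B(a^2b)+a^2[w],\qquad P_1=\wh X+U(a,b),\qquad Q_1=\wh Y+U(b,a).
\]
Then $\langle P_1,Q_1\rangle\lesssim\rho$. If $P$ is any convex body with $P_1\subset CP$ and $\langle P,Q_1\rangle\lesssim\rho$, there is a basic pair with $X\subset\tilde E$, $Y\subset\tilde F$ and
\[
|\tilde E|\sim b^2|P|,\qquad|\tilde E||\tilde F|\sim\rho^{d+1}.
\]
\end{lem}

\begin{proof}
By \eqref{id1}, $\langle\wh X,[w]\rangle\lesssim a^2$ and $\langle\wh Y,[w]\rangle\lesssim b^2$. The first assertion follows term by term.

The hypotheses on $P$ give $P\subset B(Ca)$ and $\langle P,[w]\rangle\lesssim a^2$. Hence $|P|\sim a^2|\Pi P|$ and $\langle\Pi P,\wh Y\rangle\lesssim\rho$. Choose coordinates in which $x_0=0$, $w=|w|e_d$, and $\Pi P\sim\prod[-\ell_i,\ell_i]$ with $\ell_1\le\dots\le\ell_n$. Since $a^2b\lesssim\ell_i\lesssim a$, we have $\ell_1\gtrsim\rho^{1/2}\ell_n+\rho$.

For $x\in X$, $y\in Y$ and $i\le n$ we have $|x_i|<C_1\ell_i$ and $|y_i|<C_1\rho/\ell_i$, and the distances from $x+e_d$ and $y$ to $S^{d-1}$ are less than $C_1\rho$. All four quantities are also less than $1$, while $x_d>-1$ and $y_d<0$. Put
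\[
\rho'=\min(1,C_2\rho),\qquad r_i=\min\big(1,\max(C_1\ell_i,\ C_1\rho'^{1/2}\ell_n,\ \rho')\big).
\]
These numbers satisfy \eqref{radii}, $r_i\sim\ell_i$, and $\rho'/r_i\ge\min(1,cC_2^{1/2}\rho/\ell_i)$. If $C_2$ is large, $(E(\bfr;\rho'),F(\bfr;\rho'))$ is the required pair.
\end{proof}

\begin{cor}\label{crude}
Every small pair $(X,Y)$ is contained in a basic pair with
\[
\frac{|\tilde E|}{|X|}+\frac{|\tilde F|}{|Y|}\lesssim\frac{\rho(X,Y)^d}{\T(X,Y)}.
\]
\end{cor}

\begin{proof}
Apply the lemma with $a^2b^2=\rho=\rho(X,Y)$ and $P=P_1$. By construction and \eqref{proj}, $|\tilde E|\gtrsim\rho|\Pi X|\gtrsim\rho\T(X,Y)/|Y|$. This bounds $|\tilde F|\sim\rho^{d+1}/|\tilde E|$. The other estimate is symmetric.
\end{proof}

\subsection{Cutting a pair}
The next proposition is the source of the exponent in Theorem \ref{main}.

\begin{prop}\label{cut}
Let $d\ge9$ and $N\ge1$. Let $(X,Y)$ be small, with $\Phi(X,Y)\le\tau$ and $L:=\Delta(X,Y)/\tau\ge N^2$. Then there is a basic pair such that $\T(X\cap\tilde E,Y\cap\tilde F)\gtrsim\T(X,Y)/N$ and
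\[
|\tilde E||Y|+|\tilde F||X|\lesssim\tau^{d+1}L^{d-4}(1+LN^{-n})^2 .
\]
\end{prop}

\begin{proof}
Use the notation of Lemma \ref{enclose}, with $a,b$ the diameters of $X,Y$. Thus $\rho=L\tau$. Put $\Theta=\tau^{d+1}L^{d-4}=\rho^{d+1}L^{-5}$. By Lemma \ref{shell} and the bound $|\wh X||\wh Y|\lesssim\tau^d$,
\begin{equation}\label{XY}
|X|\lesssim\tau a^{-2}|\wh X|,\qquad|Y|\lesssim\tau b^{-2}|\wh Y|,\qquad|X||Y|\lesssim\tau^{d+1}/L .
\end{equation}

Let $P$ increase continuously from $P_1$ to $C\rho Q_1^\circ$. Lemma \ref{enclose} then encloses $(X,Y)$ in basic pairs with $|\tilde E|$ comparable to any number between $b^2|P_1|$ and $\rho^{d+1}/(a^2|Q_1|)$. If $b^2|P_1||Y|\le\Theta$ and $a^2|Q_1||X|\le\Theta$, we may take $|\tilde E|\sim\max(b^2|P_1|,L^5|X|)$, and we are done by \eqref{XY}. By symmetry we may therefore assume that
\begin{equation}\label{big}
b^2|P_1||Y|>\Theta .
\end{equation}

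\emph{Choice of a scale.} Let $U=U(a,b)$ and $P_t=\wh X+tU$. Diagonalizing the John ellipsoids of $\wh X$ and $U$ simultaneously, we find $\ell_1,\dots,\ell_d>0$ with
\[
|s\wh X+tU|\sim|U|\prod_i\max(s\ell_i,t)\qquad(s,t>0).
\]
Let $j(t)=\#\{i:\ell_i>t\}$. Fix $t$ to be the least number in $[N/L,1]$ with $t^{(j(t)-1)/2}\ge1/N$; it exists by right continuity. Put $r=t^{1/2}a$, and note that $r^2\ge r^2b^2=t\rho\ge N\tau$.

\emph{Choice of a piece.} Let $\{x_i\}$ be a maximal $r$-separated subset of $X$, and let
\[
w_i=x_i-y_0,\qquad\Gamma_i=P_t\cap B(r)\cap\{u:|u\cdot w_i|\le r^2\},\qquad m_i=\frac{|\Gamma_i|}{t|P_t|}.
\]
By \eqref{id1}, the sets $x_i+3\Gamma_i$ cover $X$. The sets $x_i+\frac13\Gamma_i$ are disjoint. Their union $Z$ with $X$ has diameter at least $a$, satisfies $\wh Z\subset CP_t$, and lies in $\{|\Phi(\cdot,y_0)|\lesssim r^2\}$. Lemma \ref{shell} gives $\sum m_i\lesssim1$.

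On the other hand, $P'=t^{1/2}\wh X+tU$ lies in $P_t\cap B(Cr)$, and $\langle P',[w_i]\rangle\lesssim t^{-1/2}r^2$. Thus $|\Gamma_i|\gtrsim t^{1/2}|P'|\gtrsim t^{(j(t)+1)/2}|P_t|$, and so $m_i\gtrsim1/N$.

Choose $i$ with $\T(X\cap(x_i+3\Gamma_i),Y)\gtrsim m_i\T(X,Y)$, and $\lambda\le1$ with $\lambda^d\sim(Nm_i)^{-1}$. Cover $3\Gamma_i$ by $O(\lambda^{-d})$ translates of $\lambda\Gamma_i$. We obtain $X'\subset X\cap(x_i+3\Gamma_i)$ with $\wh{X'}\subset2\lambda\Gamma_i$ and $\T(X',Y)\gtrsim\T(X,Y)/N$.

We apply Lemma \ref{enclose} to $(X',Y)$ with parameters $\lambda^{1/2}r$ and $b$, with $P=\lambda\Gamma_i$, and with $w'=x'-y_0$ for some $x'\in X'$. Its hypotheses hold because $\lambda t\rho\gtrsim\tau$ and
\[
B(r^2b)+r^2[w']\subset C\Gamma_i,\quad\Gamma_i\subset B(r),\quad\langle\Gamma_i,[w']\rangle\lesssim r^2,\quad\langle\Gamma_i,\wh Y\rangle\lesssim t\rho .
\]
The resulting basic pair has $|\tilde E|\sim b^2t|P_t|/N$ and $|\tilde E||\tilde F|\lesssim(t\rho)^{d+1}$.

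\emph{The measures.} Since $|P_t|\ge t^d|P_1|$, \eqref{big} gives $|\tilde F|\lesssim NL^5|Y|$. Hence $|\tilde F||X|\lesssim NL^4\tau^{d+1}\le\Theta$.

Next, $\langle P_{1/L},\wh Y\rangle\lesssim\tau$, so $|\wh Y|\lesssim\tau^d/|P_{1/L}|$. With $k=\#\{i:\ell_i\ge t\}$, \eqref{XY} gives
\[
\frac{|\tilde E||Y|}{\tau^{d+1}}\lesssim\frac tN\frac{|P_t|}{|P_{1/L}|}\lesssim\frac tN(tL)^{d-k}.
\]
The right side is at most $L^{d-4}$ if $k\ge4$. It is at most $N^d\le L^{d-4}$ if $t=N/L$. In the remaining cases $j(t')=k$ for $t'$ slightly below $t$, so minimality of $t$ forces $k\ge2$ and $t\le N^{-2/(k-1)}$. The right side is then at most $L^{d-4}(LN^{-n})$ if $k=3$, and at most $L^{d-4}(LN^{-n})^2$ if $k=2$.
\end{proof}

\section{Setup for the proof of the main theorem}\label{setup}

From now on $d\ge4$. To a pair $(E,F)$ with $I:=\T(E,F)>0$ we attach the numbers
\[
\alpha=\frac I{|E|},\quad\beta=\frac I{|F|},\quad\delta=\frac{|E||F|}I,\quad K=\frac{(|E||F|)^d}{I^{d+1}},\quad q=K^{1/n}.
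\]
They satisfy
\[
|E|=\beta\delta,\quad|F|=\alpha\delta,\quad I=\alpha\beta\delta=\delta^d/K,\quad\delta/q=(\alpha\beta)^{1/n},\quad I/q=(\alpha\beta)^{d/n}.
\]
By \eqref{rwt}, $K\gtrsim1$, and $K\le\eps^{-(d+1)}$ for an $\eps$-quasi-extremal pair. Say that $(E,F)$ is \emph{captured with ratio} $\lambda$ if some basic pair satisfies
\[
\T(E\cap\tilde E,F\cap\tilde F)\gtrsim I/q,\qquad|\tilde E|\lesssim\lambda|E|,\qquad|\tilde F|\lesssim\lambda|F| .
\]
Up to an arbitrarily small power of $K$, we must obtain the ratio $K^{d-3}$ for $d\ge40$, and the ratio $qK^{d+1}$ for $d\ge4$.

A sub-pair $E'\subset E$, $F'\subset F$ is \emph{efficient} if its parameters satisfy $\alpha'\beta'\gtrsim\alpha\beta$. Since $\delta^2=|E||F|/(\alpha\beta)$, we then have
\begin{equation}\label{mono}
I'/q'\gtrsim I/q,\qquad\delta'\lesssim\delta,\qquad q'\lesssim q .
\end{equation}
So we may replace $(E,F)$ by any efficient sub-pair. The Cauchy--Schwarz inequality gives the following.

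\begin{lem}\label{part}
Let $(E_i,F_i)$ be sub-pairs such that the $E_i$ have bounded overlap, the $F_i$ have bounded overlap, and $\sum\T(E_i,F_i)\gtrsim I$. Then one of them is efficient.
\end{lem}

Using a grid of cubes, we find a small efficient sub-pair. Inside it we choose a sub-pair which maximizes the bounded quantity $\alpha'\beta'$ to within a factor $4$. Thus every pair has an efficient sub-pair which is \emph{reduced}, meaning that it is small and, in terms of its own parameters,
\begin{equation}\label{reduced}
\T(X,Y)\le2I\Big(\frac{|X||Y|}{|E||F|}\Big)^{1/2}\qquad(X\subset E,\ Y\subset F).
\end{equation}
We assume henceforth that $(E,F)$ is reduced.

Fix, in this order, small numbers $\eta,\kappa^*,\kappa$ and a large number $H_0$, each chosen in terms of $d$ and its predecessors. Put $H=H_0K^\eta$. We write $s\la t$ if $s\le H^Ct$ with $C=C(d)$, and use $\ga$ and $\approx$ accordingly. The constants in $\lesssim$ may depend on $\eta,\kappa^*,\kappa$. They do not depend on $H_0$, except in the lower bounds by $I/q$ or $1/q$ in \S\ref{proof} and their consequences. A quantity ranging between $(HK)^{-C}$ and $(HK)^C$ falls into one of $C'/\eta$ classes, with $C'$ depending only on $C$, on each of which it is constant up to a factor $H$. This is what we mean by \emph{pigeonholing}.

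Corollary \ref{crude} shows that a sub-pair $(X,Y)$ with $\T(X,Y)\gtrsim I/q$ yields the ratio $qK(\rho(X,Y)/\delta)^d$. Hence we have the following.

\begin{lem}\label{enough}
Let $(X,Y)$ be a sub-pair with $\T(X,Y)\gtrsim I/q$. If $\rho(X,Y)\la K\delta$, then $(E,F)$ is captured with ratio $\la qK^{d+1}$. If $\rho(X,Y)\la q^{-4}K\delta$, it is captured with ratio $\la K^{d-3}$.
\end{lem}

\section{The shape of the fibers}

\subsection{Inflation and slicing bounds}
For $\mathcal S\subset(\R^d)^d$ and any $h_i\ge0$,
\begin{equation}\label{inflate}
\int_{\R^d}\int_{\mathcal S}|\det(x_1-y,\dots,x_d-y)|\prod_id\sigma_y^{h_i}(x_i)\,dy\lesssim|\mathcal S| .
\end{equation}
For $Z\subset y+\M B(1)$, $1\le j\le n$ and $h,h'\ge0$,
\begin{equation}\label{slice}
\int_Z\int_{F^j}\Big|\M^t(x-y)\wedge\bigwedge_{i=1}^j\M^t(x-y_i)\Big|\prod_id\sigma_x^{h'}(y_i)\,d\sigma_y^h(x)\lesssim|\det\M||F|^j .
\end{equation}
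Both follow from \eqref{coarea}. For \eqref{inflate}, integrate first in $y$, taking for $\M$ a large multiple of the identity. For \eqref{slice}, integrate first in $x$.

\subsection{Approximation by convex sets}
Let $y\in F$, $G\subset E$, $x\in G$ and $w=x-y$. The body $C=\co(G-y)$ lies in $B(2)$ and contains $w$, so
\begin{equation}\label{cone}
C\sim[w]+\wh G\sim[w]+\Pi_wC,\qquad|C|\sim|\Pi_wC| .
\end{equation}

A probability measure $\mu$ on $G$ is \emph{$\kappa$-broad} if
\[
\mu\{|f|<H^{-1}\textstyle\sup_G|f|\}\le\kappa
\]
for every affine function $f$. Suppose that $f$ is affine in each of $k$ independent variables with $\kappa$-broad laws. Replacing the coordinates of a near-maximizer one at a time, we see that $|f|\ga\sup|f|$ with probability at least $1-k\kappa$. By passing to a component, the same holds for vector-valued $f$. We refer to this as \emph{broadness}.

\begin{lem}\label{broad}
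Let $y\in F$ and $0\le h\le1$. Let $\mu\lesssim\beta^{-1}\sigma_y^h$ be a probability measure on $E$ with $\int|\det(x_1-y,\dots,x_d-y)|\,d\mu^d\lesssim K\beta$. Then there is $G\subset E\cap\{|\Phi(\cdot,y)|\le h\}$ such that
\[
\mu(G)\ge c(d,\eta,\kappa),\qquad\beta\lesssim|\co(G-y)|\lesssim K\beta,
\]
and the normalized restriction of $\mu$ to $G$ is $\kappa$-broad. The same holds with $\kappa^*$ in place of $\kappa$.
\end{lem}

\begin{proof}
Draw $d+1$ independent vectors $x_i-y$. With probability at least $1/(2d+2)$, the first $d$ have the largest absolute determinant among all $d$-element subsets, and this determinant is $\lesssim K\beta$. By Cramer's rule the last vector is then a combination of the first $d$ with coefficients in $[-1,1]$. Fixing the first $d$ suitably, we get a set $G_0\subset E\cap\{|\Phi(\cdot,y)|\le h\}$ with $\mu(G_0)\ge1/(2d+2)$, for which $C=\co(G_0-y)$ has volume $\lesssim K\beta$.

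If the measure on $G_k$ is not $\kappa$-broad, let $G_{k+1}\subset G_k$ be an offending sublevel set. Then
\[
\theta:=\sigma_y^h(G_k)/|C|\gtrsim\kappa^k/K,\qquad|\wh{G_k}|\le(C_d/H)^k|\wh{G_0}| .
\]
Let $a_k=\diam G_k$ and take $w\in G_k-y$. By \eqref{proj},
\[
\theta|C|\lesssim|\Pi C\cap B(a_k)|\lesssim|C|\min(1,a_k/\diam\Pi C).
\]
By \eqref{id1}, $a_0\lesssim\diam\Pi C+h$. Hence $a_k^2+h\gtrsim\theta^2(a_0^2+h)$. Lemma \ref{shell} and the bound $\langle\wh{G_0},[w]\rangle\lesssim a_0^2+h$ now give
\[
|\wh{G_k}|\gtrsim\theta^3(a_0^2+h)|C|\gtrsim\theta^3|\wh{G_0}| .
\]
For large $H_0$ this forces $H^{k/2}\le HK^3$. So the process stops with $k\le6/\eta+4$. The lower bound on the volume follows from \eqref{proj}.
\end{proof}

At the cost of harmless constant factors, the parallelepipeds and slabs in this proof may be taken from countable families. So $G$ depends measurably on $y$. The projections of Borel sets which occur later are analytic, and hence measurable.

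\subsection{Systems of fibers}\label{system}
Suppose that $0\le h\le\min(1,\delta)$, and that $E_1\subset E$ and $F_1\subset F$ satisfy
\begin{equation}\label{input}
|F_1|\gtrsim|F|,\qquad\sigma_y^h(E_1)\gtrsim\beta\quad(y\in F_1).
\end{equation}
Since $|E|^d/\beta^d=K\beta|F|$, \eqref{inflate} shows that Lemma \ref{broad} applies to the normalized restriction of $\sigma_y^h$ to $E_1$ for half of the $y\in F_1$. After pigeonholing we obtain $F'\subset F_1$ with $|F'|\gtrsim|F|$, and a number $1\le\Lambda\lesssim K$, with the following property. For each $y\in F'$ there is a $\kappa$-broad probability measure $\mu_y\lesssim\beta^{-1}\sigma_y^h$ on a set $G_y\subset E_1\cap\{|\Phi(\cdot,y)|\le h\}$, and
\[
C_y:=\co(G_y-y)\quad\text{satisfies}\quad|C_y|\approx K\beta/\Lambda .
\]

Now disintegrate the probability measure $|F'|^{-1}d\mu_y(x)\,dy$ as $g(x)\,d\nu_x(y)\,dx$. Then $g(x)\nu_x\lesssim I^{-1}\sigma_x^h$. Half of the mass lies over $\{g\ge1/(2|E|)\}$, and there $\nu_x\lesssim\alpha^{-1}\sigma_x^h$. By \eqref{inflate},
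\[
\int_{\{g\ge1/(2|E|)\}}\int|\det(y_1-x,\dots,y_d-x)|\,d\nu_x^d\ g(x)\,dx\lesssim\frac{|F|^d}{I\alpha^n}=K\alpha .
\]
So we may apply Lemma \ref{broad} to $\nu_x$, with the two sets interchanged, and pigeonhole again. For $x$ in a set $E'$ we obtain sets $G_x^*\subset F\cap\{|\Phi(x,\cdot)|\le h\}$, on which the normalized restrictions $\mu_x^*\lesssim\alpha^{-1}\sigma_x^h$ of $\nu_x$ are $\kappa^*$-broad. For some $1\le\Lambda^*\lesssim K$,
\[
C_x^*:=\co(G_x^*-x)\quad\text{satisfies}\quad|C_x^*|\approx K\alpha/\Lambda^* .
\]

An \emph{edge} is a pair $(x,y)\in E'\times F'$ with $x\in G_y$ and $y\in G_x^*$. Let $\omega$ be our probability measure conditioned on the set of edges. Under $\omega$, the law of $y$ given $x$ is $\mu_x^*$. Also
\begin{equation}\label{omega}
d\omega\le C_0|F'|^{-1}d\mu_y(x)\,dy\lesssim I^{-1}d\sigma_y^h(x)\,dy,
\end{equation}
where $C_0=C_0(d,\eta,\kappa^*)$ does not depend on $\kappa$. We put
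\[
a_y=\diam G_y,\qquad b_x=\diam G_x^*,\qquad\Lambda_0=\min(\Lambda,\Lambda^*).
\]

\section{Combining the inflation and slicing bounds}

Fix a system as in \S\ref{system}. For an edge $(x,y)$ let $w=x-y$, $V=\Pi_wC_y$ and $W=\Pi_wC_x^*$. Let $s_1\ge\dots\ge s_n$ be the singular values of the dot product, with the John ellipsoids of $V$ and $W$ as unit balls. Then $s_1\lesssim1$. By \eqref{cone}, the corresponding singular values for $C_y$ and $C_x^*$ are comparable to $1,s_1,\dots,s_n$. Choose $\M_y$ with $C_y\subset\M_yB(1)\sim C_y$.

\begin{lem}\label{sing}
Outside a set of edges of $\omega$-measure $1/4$, for $1\le j<n$,
\begin{equation}\label{regular}
s_1\cdots s_j\la\frac{K\delta^j}{\max(\Lambda,\Lambda^*)},\qquad s_{j+1}\cdots s_n\ga\frac{\delta^{n-j}}{\Lambda_0}.
\end{equation}
\end{lem}

\begin{proof}
Take $\M=\M_y$ in \eqref{slice}. For an edge $(x,y)$, the supremum of the integrand over $y_i\in G_x^*$ is $\sim s_1\cdots s_j$. By broadness, its average against $(\mu_x^*)^j$ is $\ga s_1\cdots s_j$. So for each $y$, the integral of $s_1\cdots s_j$ against $\mu_y$ over the edges at $y$ is $\la|C_y||F|^j/(\beta\alpha^j)\approx K\delta^j/\Lambda$. The same argument with $x$ fixed gives $K\delta^j/\Lambda^*$. Chebyshev's inequality proves the first estimate. The second follows from it, because $s_1\cdots s_n\sim|C_y||C_x^*|\approx K\delta^n/(\Lambda\Lambda^*)$.
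\end{proof}

We call the edges satisfying \eqref{regular} \emph{regular}. They have $\delta/K\la s_n\le s_1\la K\delta$.

\subsection{The diameters of the fibers}

\begin{lem}\label{curv}
If $h=0$, then on a set of regular edges of $\omega$-measure at least $1/2$,
\[
a_y^2b_x^2s_3\la K\delta^2/\Lambda_0 .
\]
\end{lem}

\begin{proof}
Suppose that the regular edges with $a_y^2b_x^2s_3\ge\Sigma$ have measure at least $1/4$. It suffices to prove that $\Sigma\la K\delta^2(\Lambda\Lambda^*)^{-1/2}$.

Given such an edge, draw $x_1,x_2$ from $\mu_y$ and $y_1,y_2$ from $\mu_x^*$, independently. Put $u_i=x_i-x$ and $v_i=y_i-y$, and let primes denote projection onto $w^\perp$. Define
\begin{gather*}
\bar u=u_2'-\frac{u_1'\cdot u_2'}{|u_1'|^2}u_1',\qquad\bar v=v_2'-\frac{v_1'\cdot v_2'}{|v_1'|^2}v_1',\qquad S=|\bar u\cdot v_1|,\qquad S^*=|u_1\cdot\bar v|,\\
J=|\M_y^tw\wedge\M_y^tu_1\wedge\M_y^tv_1\wedge\M_y^tv_2| .
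\end{gather*}
We claim that with probability at least $1/8$ we have
\begin{equation}\label{tree}
|u_1|\le|u_2|,\quad|u_1|\approx|u_1-u_2|\approx a_y,\quad s_2\la S\la s_1,\quad J\ga a_y^2Ss_3,
\end{equation}
together with the symmetric statements for $v_1,v_2,S^*$ and the analogue of $J$.

The two orderings hold together with probability at least $1/4$. The remaining conditions fail with probability at most a dimensional multiple of $\kappa^*$, as we now check. The second is immediate from broadness. It gives $\bar u\in H^CV$, and so $S\la s_1$. For fixed $x_1$, the function $\bar u\cdot v_1$ is affine in each of $x_2,y_1$. Its supremum in absolute value is at least $\langle V\cap u_1^\perp,W\rangle\gtrsim s_2$, so broadness gives $S\ga s_2$. In formula \eqref{gram} for $J$, the first three factors are $\ga1$, $a_y^2$ and $S$, as one sees by testing with $w$, $u_1'$ and $\bar u$. The fourth is the distance from $\M_y^t(y_2-x)$ to a three-dimensional space which does not depend on $y_2$. Its supremum is $\gtrsim s_3$, and broadness applies again. This proves the claim.

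By pigeonholing there are numbers $S_0,S_0^*$ and an event of total probability $\gtrsim1$ on which all these conditions hold, $S\approx S_0$, and $S^*\approx S_0^*$. We bound its probability from above by fixing $y,y_1,y_2,x_1$ and letting $x$ vary. By \eqref{id1} and \eqref{id2},
\[
v_i'\cdot v_j'=v_i\cdot v_j-\tfrac14|v_i|^2|v_j|^2,\qquad u_1\cdot v_j'=-\Phi(x_1,y_j)+\tfrac14|u_1|^2|v_j|^2 .
\]
It follows that
\[
u_1\cdot\bar v=c_0+c_1|x-x_1|^2,\qquad c_1=\frac{v_2\cdot(v_2-v_1)}{4-|v_1|^2},
\]
where $c_0,c_1$ do not depend on $x$. On our event $2v_2\cdot(v_2-v_1)\ge|v_1-v_2|^2$, so $c_1\ga b_x^2$. Therefore $J\ga S_0\Sigma/c_1$, and $|x-x_1|^2$ lies in a fixed interval of length $\la S_0^*/c_1$.

Apply \eqref{coarea} to the four functions $\Phi(\cdot,y)$, $|\cdot-x_1|^2$, $\Phi(\cdot,y_1)$, $\Phi(\cdot,y_2)$. The wedge product which appears is $2J$. So the integral of $D_0(\Phi(x,y))D_0(\Phi(x,y_1))D_0(\Phi(x,y_2))$ over the relevant $x$ is $\la|C_y|S_0^*/(S_0\Sigma)$. Now integrate in the other variables, using \eqref{omega}, $\mu_y\lesssim\beta^{-1}\sigma_y$ and $\mu_x^*\lesssim\alpha^{-1}\sigma_x$. We get
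\[
1\la\frac{|F|^2}{\beta\alpha^2}\,\frac{|C_y|S_0^*}{S_0\Sigma}\approx\frac{K\delta^2}{\Lambda\Sigma}\,\frac{S_0^*}{S_0}.
\]
Symmetrically, $1\la K\delta^2S_0/(\Lambda^*\Sigma S_0^*)$. Multiplying the two inequalities completes the proof.
\end{proof}

\begin{lem}\label{local}
Let $h=0$. If $a_y^2b_x^2\le\Delta_0$ on a set of regular edges of $\omega$-measure at least $1/4$, then there is an efficient sub-pair $(X,Y)$ with $\Delta(X,Y)\la\Delta_0$.
\end{lem}

\begin{proof}
Taking polars in $w^\perp$, we have $cs_nW^\circ\subset V\subset Cs_1W^\circ$. Also $a_y\sim\diam V$ and $\diam W^\circ\sim\diam(C_x^*)^\circ$. So on regular edges, $x$ determines $a_y$ up to a factor $H^CK$. Likewise $y$ determines $b_x$.

Round $a_y$ and $b_x$ up to integer powers $a$ and $b$ of $H$. Label the edge by the grid cube of side $a$ containing $x$ and the grid cube of side $b$ containing $y$. Given $x$, there are $O(1/\eta)$ choices for the first cube. There are $O(1)$ choices for the second, since it meets $G_x^*$. The same holds given $y$. Let $E_i,F_i$ be the sets of endpoints of the given edges with label $i$. By \eqref{omega}, Lemma \ref{part} applies to them.
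\end{proof}

\subsection{When inflation is nearly sharp}

\begin{prop}\label{rect}
Let $m\ge1$ be an integer with $r:=\lfloor d/(m+1)\rfloor\ge2$, and let $\gamma\ge1$ and $s\ge\delta$. Let $\Omega$ be a set of regular edges with $\omega(\Omega)\ge\eta^2$, on which $s_1\la s$ and $s_m\la\gamma\delta$. Then there is a set $Y\subset F'$ of endpoints of edges in $\Omega$ such that, with $X=\bigcup_{y\in Y}G_y$,
\[
|Y|\ga\Lambda^{-1/(r-1)}|F|,\qquad\Phi(X,Y)\la\Lambda^2\gamma^3\delta,\qquad\Delta(X,Y)\la s .
\]
If $h=0$, the same holds with the two sides interchanged and $\Lambda^*$ in place of $\Lambda$.
\end{prop}

\begin{proof}
\emph{Step 1: a body attached to $y$.} For $(x,y)\in\Omega$ let
\[
N_x=\delta(C_x^*)^\circ,\qquad P(x,y)=\wh{G_y}+\Lambda^{-1}N_x .
\]
Since $s_n\ga\delta/\Lambda$, we have $\Lambda^{-1}N_x\subset H^CC_y$. Hence
\[
\wh{G_y}\subset P(x,y)\subset H^C(\wh{G_y}+[w]).
\]
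Define $\theta$ by $P(x,y)\cap\R w=\theta[w]$, so that $\theta\la1$. If $g+tw\in P(x,y)$ with $g\in H^C\wh{G_y}$, then $tw\in(1+H^C)P(x,y)$, so $|t|\la\theta$. Therefore
\[
P(x,y)\approx\wh{G_y}+\theta[w]\approx\wh{G_y}+\theta C_y .
\]
By \eqref{id1}, $\theta\lesssim a_y^2+\delta$. In the other direction, $N_x\supset B(\delta/2)$ gives $\theta\gtrsim\delta/K$. Lemma \ref{shell} gives $a_y^2\beta\lesssim|\wh{G_y}|\lesssim\theta|C_y|$, so $\theta\ga a_y^2/K$. We pigeonhole the ratio $\theta/(a_y^2+\delta)$. This yields $\Omega'\subset\Omega$ with $\omega(\Omega')\ge\eta^4$, and bodies $P_y$ depending only on $y$, such that $P(x,y)\approx P_y$ on $\Omega'$.

By \eqref{omega}, there is a set $F''$ of measure $\gtrsim|F|$ on which
\[
\mu_y\{x:(x,y)\in\Omega'\}\ge c_2:=\eta^4/(2C_0).
\]
For the last assertion of the proposition, use instead the set of $x$ with $\mu_x^*\{y:(x,y)\in\Omega'\}\ge\eta^4/2$. It has measure $\gtrsim|E|$ by \eqref{omega} and \eqref{reduced}. The rest of the proof is the same in both cases, because $\kappa$ is small in terms of $c_2$ and $\kappa^*$ is small in terms of $\eta$.

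\emph{Step 2: blocks.} Call a block $z=(x,x_1,\dots,x_m)\in G_y^{m+1}$ \emph{good for $y$} if $(x,y)\in\Omega'$, $|x_1-x|\ga a_y$, and
\begin{equation}\label{generate}
\wh{G_y}\subset H^C\big(\co\{x_1-x,\dots,x_m-x\}+\gamma N_x\big).
\end{equation}
We call $x$ the \emph{base} of the block.

Given $(x,y)\in\Omega'$, random points $x_1,\dots,x_m$ form a good block with probability at least $1/2$. To see this, note that all but $m$ of the semi-axes of $\wh{G_y}\subset2C_y$ relative to $N_x$ are $\lesssim s_m/\delta$. So there are linear coordinates in which $\wh{G_y}$ is comparable to the unit cube, and the last $d-m$ basis vectors lie in $H^C\gamma N_x$. By broadness, the determinant of the first $m$ coordinates of the $x_i-x$ is $\ga1$, and $|x_1-x|\ga a_y$, with probability at least $1-(m+1)\kappa$. Cramer's rule then gives \eqref{generate}.

Call $y,y'$ \emph{neighbors} if some block is good for both. In that case, with $v=y'-y$,
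\begin{equation}\label{nbr}
a_{y'}\approx a_y,\qquad P_{y'}\subset H^C\gamma\Lambda P_y,\qquad\langle P_y,[v]\rangle\la\gamma\delta,\qquad a_y^2|v|^2\la s .
\end{equation}
The first two statements follow from the definition of a good block. The third follows from \eqref{generate}, since $v\in2C_x^*$ and $|(x_i-x)\cdot v|\le4h$ by \eqref{id2}. For the fourth, let $u=x_1-x$. Then $|u\cdot v|\le4h$ and $|\Pi u\cdot\Pi v|\lesssim s_1$. Hence $|(u\cdot w)(v\cdot w)|\la s$, and we use \eqref{id1}.

\emph{Step 3: many neighbors.} Let $\mathcal N(z)$ be the set of blocks $z'$ such that $z$ and $z'$ are good for a common $y$. Regard the first $r(m+1)$ entries of a $d$-tuple as $r$ blocks $z_1,\dots,z_r$. For $p>0$, let $\mathcal S\subset E^d$ consist of the tuples with $|\mathcal N(z_1)|\le p|E|^{m+1}$ and $z_2,\dots,z_r\in\mathcal N(z_1)$. Then $|\mathcal S|\le p^{r-1}|E|^d$.

Let $y\in F''$. With $\mu_y^d$-probability at least $(c_2/2)^r-d\kappa\gtrsim1$, all $r$ blocks of a tuple are good for $y$ and $|\det(x_1-y,\dots,x_d-y)|\ga|C_y|$. If every good block $z$ of $y$ has $|\mathcal N(z)|\le p|E|^{m+1}$, these tuples lie in $\mathcal S$. By \eqref{inflate}, the set of such $y$ has measure
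\[
\la\frac{|\mathcal S|}{\beta^d\cdot K\beta/\Lambda}\le\Lambda p^{r-1}|F| .
\]
Choose $p\approx\Lambda^{-1/(r-1)}$ so that this measure is at most $|F''|/2$.

For each remaining $y\in F''$, the blocks which are good for some neighbor of $y$ have measure at least $p|E|^{m+1}$. By Fubini's theorem there are a block $z_0$ and a set $Y\subset F''$, with $|Y|\gtrsim p|F|$, such that each $y\in Y$ has a neighbor for which $z_0$ is good.

\emph{Step 4: conclusion.} Any two points of $Y$ are the ends of a chain of neighbors $y_0,y_1,y_2,y_3$. Let $\xi_i$ be the base of a block shared by $y_i$ and $y_{i+1}$. By \eqref{nbr}, $\diam X\la a_{y_0}$ and $\diam Y\la s^{1/2}/a_{y_0}$, which bounds $\Delta(X,Y)$. If $x\in G_{y_0}$ and $0\le i\le2$, then
\[
x-\xi_i\in\wh{G_{y_0}}+\dots+\wh{G_{y_i}}\subset H^C(\gamma\Lambda)^2P_{y_i}.
\]
By \eqref{id2} and \eqref{nbr},
\[
|\Phi(x,y_{i+1})-\Phi(x,y_i)|\le|(x-\xi_i)\cdot(y_{i+1}-y_i)|+2h\la\Lambda^2\gamma^3\delta .
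\]
Summing in $i$ bounds $|\Phi(x,y_3)|$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\subsection{Thickening the sphere}

\begin{lem}\label{thick}
For $0<h\le1$ and all measurable $X,Y$,
\[
\T(X,Y)\lesssim\int_Y\sigma_y^h(X)\,dy+h^{n/2}(|X||Y|)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty(B(1/4))$ have integral $1$ and vanishing moments of orders $1,\dots,d$, and let $\psi_h=h^{-d}\psi(\cdot/h)$. Then $|\sigma*\psi_h(x-y)|\lesssim D_h(\Phi(x,y))$. The Fourier transform of $\sigma-\sigma*\psi_h$ is $O\big((1+|\xi|)^{-n/2}\min(1,h|\xi|)^d\big)=O(h^{n/2})$. Apply Plancherel's theorem.
\end{proof}

\begin{prop}\label{flat}
Every reduced pair $(E,F)$ has a sub-pair $(X,Y)$ with $\T(X,Y)\gtrsim I/q$ and
\[
\rho(X,Y)\la K\delta+\Delta(E,F).
\]
If $d\ge40$, it has one with $\T(X,Y)\gtrsim I/q$ and
\[
\rho(X,Y)\la q^{-4}K\delta+q^4\Delta(E,F).
\]
\end{prop}

\begin{proof}
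Write $\Delta=\Delta(E,F)$. Let
\[
E_1=\{x\in E:\sigma_x(F)\ge\alpha/4\},\qquad F_0=\{y\in F:\sigma_y(E)\ge\beta/4\},
\]
so that $\T(E_1,F_0)\ge I/2$. For a small $c=c(d)$, put
\[
h=c\delta/q=c(\alpha\beta)^{1/n},\qquad F_1=\{y\in F_0:\sigma_y^h(E_1)\ge c\beta\}.
\]
Lemma \ref{thick} gives $\T(E_1,F_0\setminus F_1)\le I/4$. So $|F_1|\gtrsim|F|$ by \eqref{reduced}. Thus \eqref{input} holds, and we form a system of fibers with this $h$.

Fix $y_0\in F'$ and let $X=G_{y_0}$. The measure $d\sigma_x(y)\,d\sigma_{y_0}^h(x)$ on $X\times F$ has mass $\gtrsim\alpha\beta$. By \eqref{slice} with $j=1$ and \eqref{gram}, on half of this mass we have
\[
\langle\Pi_{x-y_0}C_{y_0},[y-y_0]\rangle\lesssim\frac{|C_{y_0}||F|}{\alpha\beta}\approx\frac{K\delta}\Lambda .
\]
Let $Y$ be the set of $y$ which occur in such pairs $(x,y)$. Then $\T(X,Y)\gtrsim h\alpha\beta\sim I/q$. For such a pair and any $x'\in X$, split $(x'-x)\cdot(y-y_0)$ into its parts orthogonal and parallel to $x-y_0$. By \eqref{id1} and \eqref{id2}, $|\Phi(x',y)|\la K\delta/\Lambda+\Delta+h$. Therefore
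\[
\rho(X,Y)\la K\delta/\Lambda+\Delta .
\]
This proves the first assertion, and the second when $\Lambda\ge q^4$.

Now let $d\ge40$ and $\Lambda<q^4$. Let $\|\cdot\|_y$ be the norm with unit ball $C_y$. By broadness,
\[
\int|\det(x-y,x_1-y,\dots,x_n-y)|\,d\mu_y^n\ga\|x-y\|_y|C_y| .
\]
So \eqref{inflate}, with one thickness equal to $0$ and the others equal to $h$, gives
\[
\int_{F'}\int_E\|x-y\|_y\,d\sigma_y(x)\,dy\la\Lambda\beta|F| .
\]
Recall that $F'\subset F_0$. Outside a set of $y$ of $\omega$-measure $1/4$, the set
\[
G_y^0=\{x\in E:\Phi(x,y)=0,\ \|x-y\|_y\le H^C\Lambda\}
\]
therefore has $\sigma_y(G_y^0)\ge\beta/8$.

Apply Proposition \ref{rect} to the remaining regular edges, with $m=5$, $\gamma=1+(K/\Lambda)^{1/5}$ and $s=(1+K)\delta$. This is permitted by \eqref{regular}, and $r\ge6$. We obtain a new pair $(X,Y)$ with $|Y|\ga q^{-4/5}|F|$. Since $2n/5\ge68/5$, the number $\tau=\Phi(X,Y)+h$ satisfies
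\[
\Lambda\tau\la\Lambda^{12/5}K^{3/5}\delta\lesssim q^{-4}K\delta .
\]
Let $X^0=\bigcup_{y\in Y}G_y^0$. For small $\eta$ we have $\T(X^0,Y)\ge\beta|Y|/8\gtrsim I/q$.

It remains to bound $\Phi(x,y')$ for $y,y'\in Y$ and $x\in G_y^0$. Pick $x_0\in G_y$, and put $w=x_0-y$ and $v=y'-y$. By \eqref{cone}, $x-x_0=g+tw$ with $g\in H^C\Lambda\wh{G_y}$. Taking the dot product with $w$ and using \eqref{id1}, we get $|t|\la\Lambda((\diam E)^2+h)$. Also $|g\cdot v|\la\Lambda\tau$ and $|w\cdot v|\lesssim(\diam F)^2+\tau$. By \eqref{id2}, $|\Phi(x,y')|\la\Lambda(\tau+\Delta)$. So $(X^0,Y)$ is the required sub-pair.
\end{proof}

\subsection{Conclusion of proof}
Let $(E,F)$ be reduced. By \eqref{reduced}, condition \eqref{input} holds with $h=0$, $E_1=E$ and $F_1=\{y\in F:\sigma_y(E)\ge\beta/2\}$. Form the corresponding system. By Lemmas \ref{sing} and \ref{curv}, on a set of regular edges of measure at least $1/2$,
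\begin{equation}\label{both}
a_y^2b_x^2s_3\la K\delta^2/\Lambda_0,\qquad s_3\ga\delta\Lambda_0^{-1/(d-3)}.
\end{equation}

In particular $a_y^2b_x^2\la K\delta$ there. Apply Lemma \ref{local}, pass to a reduced efficient sub-pair, and apply the first part of Proposition \ref{flat} to it. By \eqref{mono} and Lemma \ref{enough}, $(E,F)$ is captured with ratio $\la qK^{d+1}=K^{d^2/(d-1)}$. As $\eta$ is arbitrarily small, this proves the second statement of Theorem \ref{main}.

Now let $d\ge40$. Suppose that $a_y^2b_x^2\le q^{-8}K\delta$ on regular edges of measure at least $1/4$. Then the same argument, with the second part of Proposition \ref{flat}, gives a ratio $\la K^{d-3}$.

Otherwise the reverse inequality and \eqref{both} hold together on regular edges of measure at least $1/4$. On these edges,
\[
s_3\la q^8\delta/\Lambda_0,\qquad\text{and hence}\qquad\Lambda_0\la q^{8(d-3)/(d-4)}\lesssim q^{17/2}.
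\]
Since Proposition \ref{rect} is symmetric when $h=0$, we may assume that $\Lambda_0=\Lambda$. By pigeonholing, there is $R\ge1$ such that
\[
\max(s_1,\delta)\approx K\delta/R
\]
on a subset of these edges of measure at least $\eta^2$. By \eqref{regular} with $j=1$, $\Lambda\la R$. By \eqref{regular} with $j=3$, either $s_3\le\delta$ or $s_3\la(R/\Lambda)^{1/2}\delta$.

We apply Proposition \ref{rect} with
\[
m=3,\quad r=\lfloor d/4\rfloor\ge10,\quad\gamma=1+\min\big(q^8/\Lambda,(R/\Lambda)^{1/2}\big),\quad s\approx K\delta/R .
\]
We obtain a pair $(X,Y)$ for which $p=|Y|/|F|$ and $\tau=\Phi(X,Y)+\delta$ satisfy
\[
p\ga\Lambda^{-1/(r-1)},\qquad\tau\la\min(q^{24},R^2)\,\delta,\qquad\Delta(X,Y)\la K\delta/R .
\]
In particular $p\ga q^{-17/18}$, so $p\gtrsim1/q$ for small $\eta$. Moreover $\T(X,Y)\gtrsim\beta|Y|=pI$, and then $|X|\gtrsim p|E|$ by \eqref{reduced}.

Let $N=\max(1,pq)$ and $L=\Delta(X,Y)/\tau$. If $L<N^2$, then $\rho(X,Y)\la q^{26}\delta\lesssim q^{-4}K\delta$, and Lemma \ref{enough} finishes the proof.

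If $L\ge N^2$, Proposition \ref{cut} gives a basic pair containing $\gtrsim pI/N\gtrsim I/q$ incidences. Since $|E||F|=\delta^{d+1}/K$, it satisfies
\[
\frac{|\tilde E|}{|E|}+\frac{|\tilde F|}{|F|}\lesssim\frac Kp\Big(\frac\tau\delta\Big)^5\Big(\frac{\Delta(X,Y)}\delta\Big)^{d-4}(1+LN^{-n})^2 .
\]
Here $L\la K$ and $N^n\ge p^nK$. Also $2d/(r-1)\le(8r+6)/(r-1)<10$. Therefore
\[
p^{-1}(1+LN^{-n})^2\la p^{-2d}\la\Lambda^{10}\la R^{10},
\]
and the ratio is
\[
\la K\cdot R^{10}\cdot(K/R)^{d-4}\cdot R^{10}=K^{d-3}R^{24-d}\le K^{d-3}.
\]

Thus in every case $(E,F)$ is captured with ratio $K^{d-3+C\eta}$, where $C=C(d)$ and the implicit constants depend only on $d$ and $\eta$. Since $K\le\eps^{-(d+1)}$ and $\eta$ is arbitrarily small, Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{lower}}

Write $\R^d=\R^3\times\R^{d-3}$. Let $\Sigma$ and $\Sigma^*$ be the spheres of radius $2^{-1/2}$ about $0$ in the two factors. For small $\tau$, let $E$ be the $\tau$-neighborhood of $\Sigma$ and let $F$ be the $2\tau$-neighborhood of $\Sigma^*$. Then $|E|\sim\tau^{d-2}$ and $|F|\sim\tau^4$. For any ball $B$ of radius $t\lesssim1$ and any $x$,
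\begin{equation}\label{balls}
|E\cap B|\lesssim\tau^{d-2}t^2,\qquad\sigma_x(F\cap B)\lesssim\tau^3t^{d-4}.
\end{equation}
This is trivial for $t\le\tau$, and follows for $t>\tau$ by covering with balls of radius $\tau$.

If $x\in E$, the unit sphere about $x$ passes within $\tau$ of every point of $\Sigma^*$, so $\sigma_x(F)\sim\tau^3$. Hence $\T(E,F)\sim\tau^{d+1}$, and the pair is $\eps$-quasi-extremal with $\eps\sim\tau^{1/(d+1)}$.

Let $(\tilde E,\tilde F)$ be a basic pair with parameters $\bfr,\rho$, and put
\[
\phi=\T(E\cap\tilde E,F\cap\tilde F)/\T(E,F).
\]
The set $\tilde E$ lies within $O(r_{n-1})$ of a circular arc of length $O(r_n)$. So it is covered by $O(r_n/r_{n-1})$ balls of radius $r_{n-1}$. The set $\tilde F$ lies in a ball of radius $O(\rho/r_1)$. By \eqref{balls}, \eqref{radii} and the inequality $d-4\ge2$,
\[
\phi\lesssim r_{n-1}r_n(\rho/r_1)^{d-4}\le\min(\rho,\ r_{n-1}r_n).
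\]
Consequently
\[
|\tilde E|\sim\rho\,r_1\cdots r_n\ge\rho^{d-2}r_{n-1}r_n\gtrsim\phi^{d-1}.
\]
If \eqref{capture} holds, then $\phi^{d-1}\gtrsim\tau$, and so
\[
|\tilde E|/|E|\gtrsim\tau^{-(d-3)}\sim\eps^{-(d+1)(d-3)}.
\]
Letting $\tau\to0$ proves the theorem. \qed

\end{document}
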